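\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Togliatti systems and non-abelian Galois coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G\subset GL(n+1,K)$ be a finite group of order $d$ without non-trivial scalar matrices, and let $I_G$ be the ideal generated by its invariants of degree $d$. We show that, with two explicit exceptions, $I_G$ is a Togliatti system, and that this system is minimal whenever $d$ is a power of a prime, whether or not $G$ is abelian. For this we prove that the invariants of degree $|G|$ of a finite $p$-group $G$, in characteristic zero, are spanned by the norms of linear forms. For every other $d$ and every $n\ge 3$ we exhibit a system $I_G$ which is not minimal.
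\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The four cubics $x^3,y^3,z^3,xyz$ become linearly dependent on every line of $\PP^2$. As a result, the ideal they generate fails the Weak Lefschetz Property, and the remaining cubic monomials parametrize a surface satisfying a Laplace equation. This example, due to Togliatti, is the model for the Togliatti systems defined by Mezzetti, Mir\'o-Roig and Ottaviani in \cite{MMO}. The four cubics span the invariants of degree $3$ of a group of order $3$. It is therefore natural to consider, for a finite linear group $G$ of order $d$, the ideal $I_G\subset K[x_0,\ldots,x_n]$ generated by the invariants of degree $d$, and to ask whether it is a Togliatti system and whether it is a minimal one.

Mezzetti and Mir\'o-Roig \cite{MM} studied these questions for cyclic groups in three variables, and named the resulting Togliatti systems GT-systems. Using a theorem of Loehr, Warrington and Wilf \cite{LWW}, they proved minimality for the groups generated by $\diag(1,\zeta,\zeta^a)$, with $\zeta$ a primitive $d$-th root of $1$. This includes every case in which $d$ is a prime power. Their conjecture that minimality holds for all cyclic GT-systems in three variables was proved by De Poi, Mezzetti, Micha\l ek, Mir\'o-Roig and Nevo \cite{DMMMN}.

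In more variables, Altafi and Boij \cite{AB} determined the cyclic groups for which $I_G$ fails the Weak Lefschetz Property. For cyclic groups of prime power order, minimality follows from a theorem of Thomas \cite{T} on circulant determinants; this link is due to Colarte, Mezzetti, Mir\'o-Roig and Salat \cite{CMMS1}. For every other $d$ they found a vanishing coefficient involving at most five variables. The same authors extended the notion of GT-system to arbitrary finite groups in \cite{CMMS2}, where they proved that the dihedral groups give Togliatti systems in three variables. For a non-abelian group $I_G$ need not be monomial, and minimality is then a question about the rank of a matrix rather than about individual coefficients. The only computations of this rank known to us are contained in the work of Grundmeier \cite{Gr} on invariant Hermitian polynomials, which covers the dihedral groups and the finite subgroups of $SU(2)$.

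In this article the group and the number of variables are arbitrary. Let $n\ge 2$ and let $G\subset GL(n+1,K)$ have order $d\ge2$ and contain no scalar matrix other than the identity. We prove in Theorem \ref{togliatti} that \emph{$I_G$ is a Togliatti system, unless $G$ is generated by one homology, or $n=2$ and $G\cong(\ZZ/2\ZZ)^2$}. Our main result is Theorem \ref{main}: \emph{if $d$ is a prime power, then the products $\prod_{g\in G}gL$, with $L$ a linear form, span all the invariants of degree $d$}. Hence every GT-system of prime power degree is minimal. The hypothesis on $d$ is optimal from four variables on: by Theorem \ref{iff}, \emph{for $n\geq 3$ the GT-systems of degree $d$ are all minimal if and only if $d$ is a prime power}.

Like the proof of Thomas, ours uses an expansion in power sums and compares $p$-adic valuations. The new difficulty is that the terms of the expansion are operators which do not commute, so there is no common eigenvector on which to compare them. We construct instead an order in the $p$-adic group algebra of $G$ with respect to which all terms but the first are small. It is the product of a Larson order \cite{L} and of an order attached to an abelian normal subgroup.

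\vskip 2mm
The paper is arranged as follows. Section \ref{prelim} collects the definitions and the facts on $p$-groups that we use. In Section \ref{covers} we decide when $I_G$ is a Togliatti system, and we express minimality in terms of norms. In Section \ref{minimality} we construct the order and derive a numerical criterion for minimality. In Section \ref{primepower} we show that every $p$-group satisfies this criterion. Section \ref{general} deals with the remaining degrees.

\section{Preliminaries}\label{prelim}

We work over an algebraically closed field $K$ of characteristic zero, and we set $R=K[x_0,\ldots,x_n]$.

\subsection{Togliatti systems}

\begin{defn}
Let $n\geq 2$ and let $I\subset R$ be an artinian ideal generated by a subspace $W\subset R_d$. We call $I$ a \emph{Togliatti system} if
$$\dim W\le\binom{n+d-1}{n-1}\qquad\text{and}\qquad W\cap L\,R_{d-1}\ne0\ \text{ for a general } L\in R_1 .$$
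It is \emph{minimal} if no proper subspace of $W$ generates a Togliatti system.
\end{defn}

Given the bound on $\dim W$, the second condition says that $I$ fails the Weak Lefschetz Property in degree $d-1$. By \cite[Theorem 3.2]{MMO}, it also says that the variety parametrized by the forms of degree $d$ apolar to $W$ satisfies a Laplace equation of order $d-1$.

Let $G$ be a group of order $d$ acting linearly on $R$. The \emph{norm} of $L\in R_1$ is
$$\Nm(L)=\prod_{g\in G}gL\in R_d^G .$$
We write $W_G\subset R_d^G$ for the span of all norms, and $I_G$ for the ideal generated by $R_d^G$.

\subsection{Filtrations of $p$-groups}

Let $P$ be a finite $p$-group, with lower central series $P=\gamma_1\supset\gamma_2\supset\cdots$. We write $[g,h]=g^{-1}h^{-1}gh$. For a subgroup $H$, we denote by $\exp H$ its exponent and by $H^k$ the subgroup generated by the $k$-th powers. The following facts are standard (see \cite{Go}; the last one is Theorem 5.4.10 there).
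\begin{itemize}
\item[(P1)] Every chain of normal subgroups of $P$ can be refined to one with factors of order $p$, and $P$ acts trivially on such factors. The same holds for submodules of a $P$-module of $p$-power order. In particular, if $U'\subset U$ are normal subgroups, $[U:U']\le p^k$ and $\gamma_i\subset U$, then $\gamma_{i+k}\subset U'$.
\item[(P2)] If a $P$-module has a chain of submodules with $i$ factors, on each of which $P$ acts trivially, then $\gamma_i$ acts trivially on the module. This applies to every module of order dividing $p^i$.
\item[(P3)] A maximal abelian normal subgroup of $P$ is its own centralizer.
\item[(P4)] If all abelian normal subgroups of $P$ are cyclic, then either $P$ is cyclic, or $p=2$ and $P$ has a cyclic subgroup of index $2$.
\end{itemize}

\begin{defn}
A \emph{filtration} of $P\ne 1$ is a chain of subgroups $P=P_1\supset P_2\supset\cdots$, eventually trivial, with $[P_i,P_j]\subset P_{i+j}$ and $P_i^p\subset P_{pi}$. For $g\neq1$, let $w(g)$ be the largest $i$ with $g\in P_i$. The \emph{weights} of the filtration are the integers $w_1\le w_2\le\cdots$ obtained by listing each $i$ exactly $\log_p[P_i:P_{i+1}]$ times. The largest weight is the \emph{length} of the filtration, and we set
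$$\delta(P)=(p-1)\sum_k w_k .$$
\end{defn}

The \emph{Jennings filtration} of $P$ is given by $D_k=\prod_{ip^j\ge k}\gamma_i^{p^j}$; see \cite[Chapter 11]{DDMS} for the fact that it is a filtration. The subgroup $D_2$ is the Frattini subgroup $\Phi(P)$. The length is the maximum of $i\exp(\gamma_i)/p$ over the $i$ with $\gamma_i\ne1$.

Throughout the paper, $E$ is a sufficiently large finite extension of $\QQ_p$, with ring of integers $\cO$ and valuation $v$, normalized by $v(p)=1$. The next lemma is a form of results of Jennings \cite{J} and Larson \cite{L}. We prove the version that we need.

\begin{lem}\label{larson}
Let $P$ have a filtration of length at most $M$, and let $\tau\in\cO$ satisfy $0<v(\tau)\le 1/((p-1)M)$. Let $\Lambda(P)\subset E[P]$ be the $\cO$-algebra generated by the elements $\tau^{-w(g)}(g-1)$, $g\ne1$. Then
$$\cO[P]\subset\Lambda(P)\subset\tau^{-\delta(P)}\cO[P].$$
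\end{lem}

\begin{proof}
The first inclusion is clear. Put $\sigma=(p-1)M$ and $\delta=\delta(P)$. Let $F_k\subset\ZZ_p[P]$ be the span of the products $p^i(g_1-1)\cdots(g_l-1)$ with $i\sigma+\sum w(g_t)\ge k$. The graded ring $\bigoplus_{k\geq 0} F_k/F_{k+1}$ is an algebra over $\FF_p[\bar p]$, where $\bar p$ is the class of $p$ in degree $\sigma$.

Choose $u_1,u_2,\ldots\in P$ such that, for each $i$, those of weight $i$ give a basis of $P_i/P_{i+1}$. Let $\xi_t$ be the class of $u_t-1$ in degree $w(u_t)$. Since $g\mapsto g-1$ induces a homomorphism $P_i/P_{i+1}\to F_i/F_{i+1}$, the $\xi_t$ generate the graded ring over $\FF_p[\bar p]$. We have
\begin{align*}
(g-1)(h-1)-(h-1)(g-1)&=hg\,([g,h]-1),\\
(g-1)^p&=(g^p-1)-\sum_{k=1}^{p-1}\binom pk(g-1)^k ,
\end{align*}
and $\sigma+w(g)\ge p\,w(g)$. So the commutators and the $p$-th powers of the $\xi_t$ are $\FF_p[\bar p]$-linear combinations of the $\xi_t$. By induction on the number of factors, the graded ring is spanned over $\FF_p[\bar p]$ by the monomials $\xi_1^{\alpha_1}\xi_2^{\alpha_2}\cdots$ with $0\le\alpha_t<p$. These have degree at most $\delta$.

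Let $k>\delta$ and $c=\lceil (k-\delta)/\sigma\rceil$. It follows that $F_l\subset p^c\ZZ_p[P]+F_{l+1}$ for all $l\ge k$. The augmentation ideal of $\FF_p[P]$ is nilpotent, so $F_l\subset p^c\ZZ_p[P]$ for large $l$. Therefore $F_k\subset p^c\ZZ_p[P]\subset\tau^{k-\delta}\cO[P]$. For $k\le\delta$ the inclusion $F_k\subset\tau^{k-\delta}\cO[P]$ is trivial. This gives the second inclusion of the lemma.
\end{proof}

\section{Galois covers}\label{covers}

In this section $n\geq 2$, and $G\subset GL(n+1,K)$ is a group of order $d\ge2$ whose only scalar matrix is the identity. Thus a general orbit of $G$ in $\PP^n$ has $d$ points. The use of the norm in the next statement comes from \cite[Proposition 3.2]{MM}.

\begin{prop}\label{norms}
The following holds.
\begin{itemize}
\item[(1)] Every subspace $W$ with $W_G\subset W\subset R_d^G$ generates an artinian ideal, and the fibres of the associated morphism are the orbits of $G$ in $\PP^n$.
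\item[(2)] For a general $L\in R_1$, the space $R_d^G\cap L\,R_{d-1}$ is spanned by $\Nm(L)$.
\item[(3)] If $I_G$ is a Togliatti system, then it is minimal if and only if $W_G=R_d^G$.
\end{itemize}
\end{prop}

\begin{proof}
(1) Fix $x\in\PP^n$. As a function of $L$, the value $\Nm(L)(x)$ is a product of $d$ non-zero linear factors, which correspond to the points of the orbit of $x$. So it is not identically zero, and by unique factorization it determines the orbit. Conversely, the morphism is constant on orbits.

(2) An invariant divisible by $L$ is divisible by every $gL$. For general $L$ these $d$ forms are pairwise non-proportional.

(3) If $W\subset R_d^G$ generates a Togliatti system, then by (2) it contains $\Nm(L)$ for general $L$, hence for all $L$. Conversely, $W_G$ generates a Togliatti system by (1) and (2).
\end{proof}

When $I_G$ is a Togliatti system we call it the \emph{GT-system with group $G$}, as in \cite{MM} and \cite{CMMS2}.

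\begin{rem}\label{diagonal}
If $G$ is diagonal, then $\Nm(\sum\lambda_ix_i)$ is obtained from $\Nm(\sum x_i)$ by the substitution $x_i\mapsto\lambda_ix_i$. So $W_G$ is spanned by the monomials occurring in $\Nm(\sum x_i)$. In this case our notion of minimality agrees with the monomial one of \cite{MM}.
\end{rem}

An element of $G$ is a \emph{homology} if it has an eigenspace of dimension $n$.

\begin{thm}\label{togliatti}
The ideal $I_G$ is a Togliatti system, except in the following two cases, in which $\dim R_d^G=\binom{n+d-1}{n-1}+1$:
\begin{itemize}
\item[(1)] $G$ is cyclic and generated by a homology;
\item[(2)] $n=2$ and $G\cong(\ZZ/2\ZZ)^2$.
\end{itemize}
\end{thm}

\begin{proof}
By Proposition \ref{norms}, only the bound on $\dim R_d^G$ is in question. Let $H$ be a general hyperplane. The restriction $R_d^G\to H^0(H,\mathcal O_H(d))$ has a one-dimensional kernel, and its target has dimension $\binom{n+d-1}{n-1}$. So the bound holds as soon as this map is not surjective.

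Suppose that some $g\ne1$ is not a homology. Its fixed locus in $\PP^n$ has dimension at most $n-2$, so it meets $H$ in dimension at most $n-3$. Hence there is $x\in H\cap g^{-1}H$ with $gx\ne x$. Every invariant vanishing at $x\in H$ also vanishes at $gx\in H$, and the restriction is not surjective.

Suppose now that every $g\neq 1$ is a homology. Dividing $g$ by its eigenvalue of multiplicity $n$, we get a matrix $g'$ such that $g'-1$ has rank one. Any two such matrices $g',h'$ generate a finite group. So $K^{n+1}$ is the direct sum of their common fixed space and of the space $U$ spanned by the images of $g'-1$ and $h'-1$. If $\dim U=1$ for all pairs, then all non-trivial elements have the same two eigenspaces. In that case $G$ embeds in $K^*$ and we are in case (1).

Assume that $\dim U=2$ for some pair. A vector fixed by $g'h'$ is fixed by both $g'$ and $h'$, so the eigenvalue $1$ of $g'h'$ has multiplicity $n-1$. As $gh$ is a homology, we must have $n=2$, and $g'h'$ is a scalar on $U$. The same holds for $g'h'^{-1}$. Thus $h'^2$ is a scalar on $U$ and has the eigenvalue $1$ there, so $h'^2=1$. Then $h^2$ is a scalar matrix, and $h^2=1$. Every non-trivial element of $G$ forms a pair of this kind with $g$ or with $h$, so $G$ has exponent $2$. Being a non-cyclic subgroup of $GL(3,K)$ which does not contain $-1$, it has order $4$.

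Finally, in suitable coordinates, $R_d^G=Kx_0^d\oplus K[x_1,\ldots,x_n]_d$ in case (1). In case (2), $R_4^G$ is spanned by the six monomials of degree $2$ in $x_0^2,x_1^2,x_2^2$.
\end{proof}

\section{Minimality of GT-systems}\label{minimality}

We first reduce minimality, for all representations of a group at once, to a statement about its group algebra. For a group $G$ of order $d\geq 2$ put
$$\Theta=\frac1{(d-1)!}\sum g_1\otimes\cdots\otimes g_{d-1}\in\QQ[G]^{\otimes(d-1)},$$
where the sum runs over all orderings $(g_1,\ldots,g_{d-1})$ of $G\setminus\{1\}$.

\begin{lem}\label{theta}
If $\Theta$ is invertible, then $W_G=R_d^G$ for every linear action of $G$ on $R$.
\end{lem}

\begin{proof}
Identify $R_d$ with the symmetric tensors in $R_1^{\otimes d}$. Let $T$ be the average of $g_1\otimes\cdots\otimes g_d$ over all orderings of $G$. It commutes with the permutations of the factors, so it acts on $R_d$. We have $T(L^d)=\Nm(L)$, hence $T(R_d)=W_G$. Since
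$$g_1\otimes\cdots\otimes g_d=(1\otimes g_2g_1^{-1}\otimes\cdots\otimes g_dg_1^{-1})\cdot g_1^{\otimes d},$$
$T$ agrees with $1\otimes\Theta$ on invariant tensors. So $T$ is injective on $R_d^G$, and $\dim W_G\ge\dim R_d^G$.
\end{proof}

For the rest of this section, $G$ is a $p$-group and $A\neq1$ is an abelian normal subgroup. We write
$$|A|=p^a,\qquad m=p^{a-1},\qquad X=\Hom(A,E^*).$$
For $g\in G$ and a function $\phi$ on $A$, let $\phi^g(x)=\phi(gxg^{-1})$. We say that filtrations $(G_i)$ of $G$ and $(X_i)$ of $X$ are \emph{compatible} if $\psi^g\psi^{-1}\in X_{i+j}$ for all $g\in G_i$ and $\psi\in X_j$. To such a pair of filtrations we attach the integers
$$\kappa=\log_p[G_2A:A],\qquad \Delta=\delta(X)-\kappa .$$
We will expand $\Theta$ in terms of the power sums
$$S_b=\sum_{g\in G}(g-1)^{\otimes b}\in\QQ[G]^{\otimes b}.$$
The following is the main estimate of the paper.

\begin{prop}\label{order}
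Let $G$ and $X$ have compatible filtrations of length at most $M$, and let $0<v(\tau)\le1/((p-1)M)$. There is an $\cO$-subalgebra $\Lambda\subset E[G]$, finitely generated as an $\cO$-module, such that
$$S_b\in p^a\,\tau^{\,b-\Delta}\Lambda^{\otimes b}\qquad\text{for all } b\ge1 .$$
\end{prop}

\begin{proof}
\emph{Step 1: an order in $E[A]$.} We identify $E[X]$ with the algebra of functions on $A$, which is the dual space of $E[A]$. For $g\neq1$ define an operator on $E[A]$ and its transpose on $E[X]$ by
$$\partial_gf=\tau^{-w(g)}(gfg^{-1}-f),\qquad \partial_g^*\phi=\tau^{-w(g)}(\phi^g-\phi).$$
Both satisfy the rule
\begin{equation}\label{leibniz}
\partial(ff')=(\partial f)f'+f(\partial f')+\tau^{w(g)}(\partial f)(\partial f').
\end{equation}
For $1\ne\psi\in X$, compatibility gives
$$\partial_g^*\big(\tau^{-w(\psi)}(\psi-1)\big)=\tau^{-w(g)-w(\psi)}\,\psi\,(\psi^g\psi^{-1}-1)\in\Lambda(X).$$
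By \eqref{leibniz}, the algebra $\Lambda(X)$ of Lemma \ref{larson} is stable under every $\partial_g^*$.

Let $Y$ be the $\cO$-span of all functions $\partial^*_{g_1}\cdots\partial^*_{g_k}\psi$, with $k\ge0$ and $\psi\in X$. We have $\psi-1\in\tau\Lambda(X)$. Moreover, $\partial_g^*$ kills the constants, and its image consists of functions vanishing at $1\in A$. Therefore
\begin{equation}\label{Y}
\phi\in\Lambda(X)\quad\text{and}\quad\phi-\phi(1)\in\tau\Lambda(X)\qquad\text{for all }\phi\in Y .
\end{equation}
In particular $\cO[X]\subset Y\subset\Lambda(X)$, so $Y$ is a lattice in $E[X]$. Let $\Gamma\subset E[A]$ be the dual lattice:
$$\Gamma=\{f\in E[A] : \psi(\partial_{g_1}\cdots\partial_{g_k}f)\in\cO\ \text{ for all }\psi\in X,\ k\ge0,\ g_i\neq 1\}.$$
It contains $1$ and is stable under every $\partial_g$. It is closed under products, by \eqref{leibniz} and because each $\psi\colon E[A]\to E$ is multiplicative.

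\emph{Step 2: the algebra $\Lambda$.} Let $\Lambda$ be the $\cO$-span of the products $f\lambda$ with $f\in\Gamma$ and $\lambda\in\Lambda(G)$. By Lemma \ref{larson} it is a finitely generated $\cO$-module. For $\xi=\tau^{-w(g)}(g-1)$ and $f\in\Gamma$ we have
$$\xi f=(f+\tau^{w(g)}\partial_gf)\,\xi+\partial_gf .$$
It follows that $\Lambda(G)\,\Gamma\subset\Lambda$. So $\Lambda$ is an algebra, containing $\Gamma$ and $\Lambda(G)$.

\emph{Step 3: the estimate.} Choose $h_1,\ldots,h_\kappa\in G_2$ such that the products $h_1^{y_1}\cdots h_\kappa^{y_\kappa}$, $0\le y_i<p$, represent the elements of $G_2A/A$. Let $\mathcal T$ be the set of elements $t=t_0h_1^{y_1}\cdots h_\kappa^{y_\kappa}$, where $t_0$ runs through representatives of $G/G_2A$. Then $\mathcal T$ is a set of representatives of $G/A$. From $tx-1=(t-1)x+(x-1)$ we get
$$S_b=\sum_{J\subset\{1,\ldots,b\}}\alpha_J\,\beta_J,$$
where, with each factor placed in position $i$,
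$$\alpha_J=\sum_{t\in\mathcal T}\ \bigotimes_{i\in J}(t-1)\otimes\bigotimes_{i\notin J}1,\qquad
\beta_J=\sum_{x\in A}\ \bigotimes_{i\in J}x\otimes\bigotimes_{i\notin J}(x-1).$$

For $h\in G_2$ and $0\le y<p$ we have $h^y=1+\sum_{k=1}^{p-1}\binom yk(h-1)^k$. Here $(h-1)^k\in\tau^{2k}\Lambda(G)$, and $\tau^k\binom yk$ is a polynomial in $\tau y$ with coefficients in $\cO$. So, for fixed $t_0$, the element $\tau^{-1}(t-1)$ is a polynomial in $\tau y_1,\ldots,\tau y_\kappa$ with coefficients in $\Lambda(G)$. Since $v(\tau)\le1$, we have $\sum_{y=0}^{p-1}(\tau y)^k\in\tau\cO$ for every $k\ge0$. Summing over $y_1,\ldots,y_\kappa$ and over $t_0$ gives
\begin{equation}\label{alpha}
\alpha_J\in\tau^{|J|+\kappa}\Lambda(G)^{\otimes b}.
\end{equation}

Let $\phi_1,\ldots,\phi_b\in Y$. The value of $\phi_1\otimes\cdots\otimes\phi_b$ on $\beta_J$ is $\sum_{x\in A}\phi(x)$, where
$$\phi=\prod_{i\in J}\phi_i\cdot\prod_{i\notin J}(\phi_i-\phi_i(1)).$$
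By \eqref{Y} and Lemma \ref{larson}, $\phi\in\tau^{b-|J|-\delta(X)}\cO[X]$. The sum of a character over $A$ is $0$ or $p^a$, and $\Gamma^{\otimes b}$ is the dual lattice of $Y^{\otimes b}$. Hence
\begin{equation}\label{beta}
\beta_J\in p^a\,\tau^{b-|J|-\delta(X)}\,\Gamma^{\otimes b}.
\end{equation}
Multiplying \eqref{alpha} by \eqref{beta} finishes the proof.
\end{proof}

\begin{prop}\label{criterion}
Suppose that $G$ and $X$ have compatible filtrations satisfying one of the following conditions:
\begin{itemize}
\item[(a)] $[G:A]\le2$ and $\Delta<p^a$;
\item[(b)] both lengths are at most $m$, and $\Delta\le(p-1)m$;
\item[(c)] $p=2$, both lengths are at most $m$, $\Delta=m+1$ and $[G:A]\le m$.
\end{itemize}
Then $\Theta$ is invertible.
\end{prop}

\begin{proof}
Write $g_i=1+(g_i-1)$ in the definition of $\Theta$ and expand. We obtain
$$\Theta=1+\sum_{\emptyset\ne J\subset\{1,\ldots,d-1\}}\frac{U_J}{(d-1)(d-2)\cdots(d-|J|)},$$
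where $U_J$ is the sum of $\bigotimes_{i\in J}(g_i-1)\otimes\bigotimes_{i\notin J}1$ over all injections $i\mapsto g_i$ of $J$ in $G\setminus\{1\}$. We may as well sum over all injections of $J$ in $G$, since the new terms vanish. M\"obius inversion in the lattice of set partitions of $J$ gives
$$U_J=\sum_{\pi}\ \prod_{B\in\pi}(-1)^{|B|-1}(|B|-1)!\,S_B .$$
Here $\pi$ runs through the partitions of $J$, and $S_B$ is $S_{|B|}$ placed in the positions of $B$, with $1$ in the other positions.

Let $s(k)$ be the sum of the digits of $k$ in base $p$, so that $v(k!)=(k-s(k))/(p-1)$. As $d$ is a power of $p$, we have $v((d-1)\cdots(d-j))=v(j!)$ for $j<d$. Apply Proposition \ref{order} and put $\rho=v(\tau)$. If $\pi$ has blocks of sizes $b_1,\ldots,b_l$, with sum $j<d$, then its contribution to $\Theta$ lies in $c\,\Lambda^{\otimes(d-1)}$ for a scalar $c$ of valuation
\begin{equation}\label{nu}
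\nu(\rho)=\frac{s(j)}{p-1}+\sum_{i=1}^l\Big(a+\rho\,(b_i-\Delta)-\frac{1+s(b_i-1)}{p-1}\Big).
\end{equation}
It suffices to find a rational $\rho$, allowed in Proposition \ref{order}, for which these finitely many numbers are all positive. Indeed, $\Theta-1$ then lies in the product of $\Lambda^{\otimes(d-1)}$ with the maximal ideal of $\cO$, and the geometric series for $\Theta^{-1}$ converges. So $\Theta$ is invertible over $E$, and hence over $\QQ$.

(a) If $b<p^k$, then $1+s(b-1)\le(p-1)k$. So $\nu(0)>0$ when all $b_i<p^a$. Otherwise $p=2$, $d=2^{a+1}$, and exactly one $b_i$ is at least $2^a$. In that case $\nu(0)\ge s(j)-1\ge0$. If $\nu(0)=0$, then $l=1$ and $j=b_1=2^a$, so that $\nu(\rho)=\rho(2^a-\Delta)$. Thus any sufficiently small $\rho>0$ works.

For the other two cases we use the inequality
\begin{equation}\label{digits}
1+s(b-1)\le(p-1)(a-1)+\frac bm,\qquad\text{which is strict if } m\nmid b .
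\end{equation}
To check it, write $b-1=qm+t$ with $0\le t<m$, so that $s(b-1)\le q+s(t)$. If $t=m-1$, then $s(t)=(p-1)(a-1)$ and $b/m=q+1$. Otherwise $1+s(t)\le(p-1)(a-1)$ and $q<b/m$.

(b) Take $\rho=1/((p-1)m)$. By \eqref{digits}, all $l$ summands in \eqref{nu} are non-negative, so $\nu(\rho)>0$.

(c) Here $j<d\le2m^2$. Evaluate first at $\rho=1/m$. The two sides of \eqref{digits} differ by a multiple of $1/m$. So the $i$-th summand in \eqref{nu} is non-negative if $m\nmid b_i$, and is at least $-1/m$ if $m\mid b_i$. There are at most $j/m<2m$ indices of the second kind, so $\nu(1/m)>0$ if $s(j)\ge2$. If $s(j)=1$, then $j\le m^2$ and $\nu(1/m)\ge0$. Equality forces $l=m$ and $b_1=\cdots=b_m=m$, and then $\nu$ is a strictly decreasing function of $\rho$. Thus any $\rho<1/m$ sufficiently close to $1/m$ works.
\end{proof}

\section{Minimality of GT-systems: The case $d$ a power of a prime}\label{primepower}

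The purpose of this section is to prove our main result.

\begin{thm}\label{main}
Let $G$ be a finite group of prime power order $d$, acting linearly on $R=K[x_0,\ldots,x_n]$. Then $R_d^G$ is spanned by the norms $\prod_{g\in G}gL$, $L\in R_1$. In particular, every GT-system with group $G$ is minimal.
\end{thm}

We may assume $G\neq 1$. By Proposition \ref{norms} and Lemma \ref{theta}, it is enough to find an abelian normal subgroup $A$ and filtrations satisfying one of the conditions (a), (b), (c) of Proposition \ref{criterion}. We keep the notation of Section \ref{minimality}.

\subsection{The canonical filtrations}

From now on we write $X$ additively, as a left $G$-module with $g\psi=\psi^{g^{-1}}$. Let $\fa\subset\ZZ[G]$ be the augmentation ideal, and put
$$X_k=\sum_{ip^j\ge k}p^j\fa^{i-1}X\qquad(i\ge1,\ j\ge0).$$
Then $pX_k\subset X_{pk}$ and $\fa X_k\subset X_{k+1}$. The subgroups
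$$C_i=\{g\in G:(g-1)X_k\subset X_{k+i}\text{ for all }k\geq 1\}$$
satisfy $C_1=G$, $[C_i,C_j]\subset C_{i+j}$ and $C_i^p\subset C_{pi}$, by the two identities displayed in the proof of Lemma \ref{larson}. Hence $D_i\subset C_i$, that is, the Jennings filtration of $G$ is compatible with $(X_k)$. We call these two filtrations \emph{canonical}, and we use them unless otherwise stated. For them $p^\kappa=|\Phi(G/A)|$.

\begin{lem}\label{weights}
Let $w_1\le\cdots\le w_a$ be the weights of $(X_k)$.
\begin{itemize}
\item[(1)] We have $w_1=1$ and $w_{k+1}\le pw_k$. Hence $w_a\le m$ and $\delta(X)<p^a$.
\item[(2)] If $Q$ is a quotient module of $X$ of order $p^k>1$, then $w_k\le\max_{j\ge0}p^j\log_p|p^jQ|$.
\item[(3)] If $A$ is not cyclic, then $w_k\le\max(k,p^{k-2})$ for $2\le k\le a$.
\end{itemize}
\end{lem}

\begin{proof}
By (P1), $\fa Z+pZ\ne Z$ for every non-zero submodule $Z$ of $X$.

(1) Since $X_2=\fa X+pX$, we have $w_1=1$. By definition, $X_{pw+1}\subset\fa X_{w+1}+pX_{w+1}$ for $w\ge1$. So if there is a weight greater than $w$, there is one in the interval $(w,pw]$.

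(2) If $p^j\fa^{i-1}Q\ne0$, then $i\le\log_p|p^jQ|$. So if $w$ is the stated maximum, $X_{w+1}$ maps to zero in $Q$, and $[X:X_{w+1}]\ge p^k$.

(3) Refining $X\supset pX\supset0$, we find a non-cyclic quotient $Q$ of order $p^k$. If $j\ge1$ and $p^jQ\ne0$, then $\log_p|p^jQ|\le k-1-j$. Now apply (2) and the inequality $p^j(k-1-j)\le p^{k-2}$.
\end{proof}

By Lemma \ref{weights}(1), condition (a) holds if $G$ has an abelian subgroup of index at most $2$. \emph{For the rest of the proof we assume that there is no such subgroup.} By (P4), $G$ has a non-cyclic abelian normal subgroup, and \emph{we choose $A$ of largest order among these}. By (P3), $G/A$ acts faithfully on $A$ and on $X$. If $p=2$, then $a\ge3$, since $a=2$ would give $[G:A]\le2$. We denote by $\Omega_k$ the subgroup of elements of $A$ of order dividing $p^k$.

The next lemma is a classical observation on groups of order $64$.

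\begin{lem}\label{eight}
If $|A|=8$, then $[G:A]\le4$.
\end{lem}

\begin{proof}
Let $U\subset\Omega_1$ be a normal subgroup of $G$ of order $4$. Its centralizer $H$ has index at most $2$ in $G$. For a fixed $u\in A\setminus U$, the map $h\mapsto[u,h]$ embeds $H/A$ in $U$. Suppose that $[G:A]>4$. Then this embedding is onto, and $|H/U|=8$.

If $h\in H\setminus A$, then $h^2$ is an element of $A$ commuting with $h$, so $h^2\in U$. Also $A^2\subset U$. Hence $H/U\cong\FF_2^3$, and the commutator induces a $G$-equivariant linear surjection $\bigwedge^2(H/U)\to U$. Its kernel is a line, necessarily spanned by a decomposable vector $\bar h\wedge\bar h'$. Then $\langle h,h',U\rangle$ is a non-cyclic abelian normal subgroup of $G$ of order $16$, contrary to the choice of $A$.
\end{proof}

\begin{prop}\label{length}
The Jennings filtration of $G$ has length at most $m$.
\end{prop}

\begin{proof}
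Suppose that $\gamma_i\ne1$ has exponent $p^e$, and put $f=a-e$. We have to show that $i\le p^f$. Write $A\cong\bigoplus_{k=1}^r\ZZ/p^{c_k}\ZZ$, with $r\geq2$ and $c_1\ge\cdots\ge c_r\geq 1$. Put $t=a-c_1+c_2$, so that $|\Omega_{c_2}|=p^t$.

\emph{Step 1: two observations.} The first is that
\begin{equation}\label{centralize}
\text{if $\gamma_i$ centralizes a subgroup $U\subset A$, then } p^f\ge|U|/\exp U .
\end{equation}
Indeed, let $y\in\gamma_i$, let $Z$ be its centralizer in $A$, and let $[A:Z]=p^k$. In additive notation, $(y-1)A$ is a $\langle y\rangle$-module of order $p^k$. The element $1+y+\cdots+y^{p^k-1}$ is a product of $k$ factors in the ideal $(p,y-1)$, so it kills this module. Thus $y^{p^k}$ centralizes $A$. It therefore lies in $A$, and so in $Z$. The order of $y$ is then at most $[A:Z]\exp Z\le[A:U]\exp U$.

The second observation is that
\begin{equation}\label{class}
\gamma_a\subset A\qquad\text{and}\qquad\gamma_{t+1}\subset A .
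\end{equation}
The first inclusion follows from (P2). For the second, let $P$ be the $p$-group of automorphisms of $A$ generated by $G/A$ and by the power maps $x\mapsto x^\lambda$, $\lambda\equiv1\pmod p$. These maps are central in $P$. Every element of $P$ acts as one of them on the cyclic subgroup $A^{p^{c_2}}$, which has index $p^t$. So $P$ is the product of a central subgroup and of the subgroup $P_0$ fixing $A^{p^{c_2}}$ pointwise. By (P2), $\gamma_{t+1}(P)=\gamma_{t+1}(P_0)=1$.

\emph{Step 2: we have $i\le2f+1$.} If $i\le t$, choose a normal subgroup $U$ of order $p^i$ with $\Omega_{k-1}\subsetneq U\subset\Omega_k$ for some $k\le c_2$. Then $i\ge2k-1$. By (P2) and \eqref{centralize}, $f\ge i-k\ge(i-1)/2$.

If $e\le c_2$, then $[A:\Omega_{e-1}]\le p^{a-2e+2}$. By \eqref{class} and (P1), $\gamma_{2f+2}\subset\Omega_{e-1}$, so $i\le2f+1$.

Finally, let $i>t$ and $e>c_2$. Then $\gamma_i\subset A$, so $e\le c_1$ and $f\ge c_2$. Since $[A:\Omega_{e-1}]=p^{c_1-e+1}$, we deduce from \eqref{class} and (P1) that
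\begin{equation}\label{third}
i\le t+c_1-e+1=f+c_2+1\le 2f+1 .
\end{equation}

It follows that $i\le p^f$, unless $p=2$ and $(i,f)$ is $(3,1)$ or $(5,2)$.

\emph{Step 3: these two cases do not occur.} Let $p=2$. If $a=3$, then $\gamma_2\subset A$ by Lemma \ref{eight}. Hence $\gamma_3\subset\Omega_1$ and $\gamma_5=1$, which excludes both cases. So let $a\ge4$. A Sylow $2$-subgroup of $GL(2,\ZZ/4\ZZ)$ has an elementary abelian subgroup of index $2$, and therefore has class at most $2$. Thus
\begin{equation}\label{four}
\text{$\gamma_3$ acts trivially on every $G$-module with additive group $(\ZZ/4\ZZ)^2$.}
\end{equation}

Suppose that $(i,f)=(3,1)$. By (P2) and \eqref{centralize} we have $r=2$, and by \eqref{four} and \eqref{centralize} we have $c_2=1$. So $A\cong\ZZ/2^c\ZZ\oplus\ZZ/2\ZZ$ with $c=e\ge3$, and $\gamma_3\subset A$ by \eqref{class}. Let $y\in\gamma_2$, $g\in G$ and $x=[y,g]\in A$. We claim that $x\in\Omega_{c-1}$. This is clear if $y\in A$, so let $y\notin A$. The element $y$ acts trivially on the groups $\Omega_1$ and $A/A^2$, of order $4$, and on the cyclic group $A^2$. Hence it acts on $A$ as the power map with exponent $1+2^{c-1}$. Then $y^2$ lies in $A$ and commutes with $y$, so $y^2\in\Omega_{c-1}$. Therefore
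$$x^{2+2^{c-1}}=y^{-2}(yx)^2=[y^2,g]\in\Omega_{c-2}.$$
Since $c\geq3$, the exponent is twice an odd number, and the claim follows. It gives $\gamma_3\subset\Omega_{c-1}$, contradicting $e=c$.

Suppose that $(i,f)=(5,2)$. By (P2) and \eqref{centralize} we have $r\le3$ and $|\Omega_2|\le16$. If $c_2=1$, then $t=r<i$ and $e=a-2>c_2$, and \eqref{third} gives $i\le4$. So $c_2\ge2$, and hence $r=2$.

If $c_2\ge3$, then $\Omega_3\cong(\ZZ/8\ZZ)^2$, and by \eqref{four} $\gamma_3$ acts on it through matrices congruent to $1$ modulo $4$. These matrices form an elementary abelian group, on which $G$ acts by conjugation through a group of order at most $2$. Thus $\gamma_5$ centralizes $\Omega_3$, and \eqref{centralize} gives $f\ge3$.

There remains the case $c_2=2$, in which $e=c_1$. If $c_1=2$, then $\gamma_3\subset A$ by \eqref{four}, so $\gamma_5\subset\Omega_1$. If $c_1\ge3$, then $\gamma_3$ acts trivially on $\Omega_2$ and on $A/A^4$ by \eqref{four}, so it acts on $A$ by power maps. Hence $\gamma_4\subset A$ and $\gamma_5\subset\Omega_{c_1-1}$. Both conclusions contradict $e=c_1$.
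\end{proof}

So both canonical filtrations have length at most $m$, and it remains to bound $\Delta$.

\subsection{$d$ odd}

\begin{proof}[Proof of Theorem \ref{main} for $p\ge3$]
By Lemma \ref{weights} we have $w_1=1$, $w_2\le2$, and $w_k\le p^{k-2}$ for $k\ge3$. Hence
$$\Delta\le\delta(X)\le2(p-1)+m-1 .$$
Since $m\ge p\ge3$, we have $(p-2)m\ge2p-3$. So $\Delta\le(p-1)m$, and condition (b) holds.
\end{proof}

\subsection{$d$ a power of $2$}

\begin{proof}[Proof of Theorem \ref{main} for $p=2$]
Recall that $a\geq 3$. By Lemma \ref{weights}, the weights $w_1,\ldots,w_a$ are bounded termwise by the first $a$ terms of the sequence
\begin{equation}\label{max}
1,\ 2,\ 3,\ 4,\ 8,\ 16,\ \ldots
\end{equation}
These terms have sum $m+2$. If $\Delta\le m$, condition (b) holds, so we assume that $\Delta=\delta(X)-\kappa\ge m+1$. Then $w_2=2$, because $w_2=1$ would give $w_3\le2$ and $\delta(X)\le m$.

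\emph{Case 1: $w_3=2$.} Here $\delta(X)\le m+1$, so $\Delta=m+1$ and $\kappa=0$. Thus $G/A$ is abelian. As $X_2=\fa X+2X$ has index $2$, any $\psi\notin X_2$ generates the module $X$, by Nakayama's lemma. An element of the abelian group $G/A$ which fixes $\psi$ then acts trivially on $X$, so it is trivial. The orbit of $\psi$ lies in $\psi+X_2$. Hence $[G:A]\le m$, and condition (c) holds.

\emph{Case 2: $w_3=3$.} The groups $X/X_2$ and $X_2/X_3$ have order $2$. Let
$$\theta_k\colon G\longrightarrow\Hom(X_k/X_{k+1},X_{k+1}/X_{k+2})$$
be the homomorphism sending $g$ to the map induced by $g-1$. Since $X_3=\fa^2X+X_4\ne X_4$, both $\theta_1$ and $\theta_2$ are non-zero. A group is not the union of two proper subgroups, so there is $g_0\in G$ outside both kernels. From $g_0^2-1=(g_0-1)^2+2(g_0-1)$ we see that $g_0^2$ acts non-trivially on $X/X_4$. Thus $\kappa\ge1$. It follows that $\kappa=1$, that $\Delta=m+1$, and that the weights are exactly those in \eqref{max}.

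If $[G:A]\le m$, condition (c) holds. So we assume that $[G:A]>m$. By Lemma \ref{eight}, $a\ge4$.

We have $2X\subset X_3$. Otherwise $X_2=2X+X_3$, which gives $\fa X_2\subset X_4$ and $\theta_2=0$. Consequently $4X\subset X_6$. If $a\ge5$, then $w_5=8$, so $X/X_6$ has order $16$ and exponent at most $4$. Let $Q$ be a quotient module of $X$ of order $32$ mapping onto $X/X_6$. Then $|2Q|\le8$ and $|4Q|\le2$, and Lemma \ref{weights}(2) gives $w_5\le6$, a contradiction. We are left with
$$a=4,\qquad m=8,\qquad (w_1,w_2,w_3,w_4)=(1,2,3,4),\qquad [G:A]\ge16 .$$
In this last case we keep the filtration of $X$ and change that of $G$.

We have $X_5=0$ and $X_4=\fa^3X+2\fa X+4X\subset\fa X_3$, so $\theta_3\ne0$ as well. Since $\theta_1,\theta_2,\theta_3$ are all non-zero, $X_4$ is the only minimal submodule of $X$. The group $\Phi(G/A)$ has order $2$ and is generated by the class of $g_0^2$. Therefore
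\begin{equation}\label{frattini}
\text{every element of $\Phi(G)$ acting trivially on $X/X_4$ lies in $A$.}
\end{equation}
The subgroup $C=C_2$ is the kernel of $(\theta_1,\theta_2,\theta_3)\colon G\to\FF_2^3$. This map is not onto: if $h$ had image $(0,1,1)$, then $h^2$ would act trivially on $X/X_4$ and non-trivially on $X_2$, against \eqref{frattini}. Hence $[C:A]\ge4$. Moreover $[C,G]\subset C_3$ and $C^2\subset C_4$, so both these subgroups lie in $A$ by \eqref{frattini}.

For $0\le k\le 4$, let $A_k\subset A$ be the annihilator of $X_{k+1}$. It is a normal subgroup of order $2^k$, and $A_4=A$. Put $A_k=1$ for $k<0$. Dualizing the definition of the $C_i$ and the relations $2X_3=0$, $2X_2\subset X_4$, $2X\subset X_3$, we get
$$[A_k,G]\subset A_{k-1},\quad [A_k,C]\subset A_{k-2},\quad A^2\subset A_2,\quad A_3^2\subset A_1,\quad A_2^2=1 .$$
Again by duality, every normal subgroup of $G$ properly contained in $A$ lies in $A_3$. An element $y\in C\setminus A$ is central modulo $A$, so its centralizer in $A$ is such a subgroup, and $y^2\in A_3$. Thus $[C,C]\subset C^2\subset A_3$. Together with $[G,G]\subset G^2\subset C$ and $[C,G]\subset A$, these relations show that
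$$(G_1,\ldots,G_9)=(G,\ C,\ A,\ A_3,\ A_2,\ A_2,\ A_1,\ A_1,\ 1)$$
is a filtration of $G$, of length $8$. It is compatible with $(X_k)$, because $G_2=C_2$ and $G_3$ acts trivially on $X$. For this filtration $\kappa\ge2$ and $\Delta\le10-2=m$, so condition (b) holds.
\end{proof}

The theorem also describes the invariants of lower degree.

\begin{cor}
Let $G$ be as in Theorem \ref{main} and let $0\le k\le d$. Then $R_k^G$ is spanned by the $k$-th elementary symmetric functions of the families $(gL)_{g\in G}$, with $L\in R_1$.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to $R[z]$, with $G$ fixing $z$, and take the coefficients of $z^{d-k}$.
\end{proof}

\begin{rem}
Theorem \ref{main} does not extend to projective representations. Identify $K^4$ with the quaternions over $K$. Left multiplication by $1,i,j,k$ defines a subgroup of order $4$ of $PGL(4,K)$. For $L(x)=\mathrm{Re}(yx)$, the product of the four translates of $L$ is, up to sign, the product of the four coordinates of $xy$. For invertible $y$ the map $x\mapsto xy$ is a similarity, so this product is harmonic in $x$; by density this holds for all $y$. Hence the invariant quartic $(x_0^2+x_1^2+x_2^2+x_3^2)^2$ is not in the span of these products.
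\end{rem}

\section{Minimality of GT-systems: The general case}\label{general}

We now show that four variables are enough for minimality to fail in every other degree. The vanishing coefficient below belongs to a family found by Malenfant \cite[Corollary 6]{Ma} and used in \cite[Theorem 3.5]{CMMS1}. We add only the observation that two of its five indices can always be taken equal. We include the short computation.

\begin{thm}\label{iff}
Fix integers $n\ge3$ and $d\ge2$. The following conditions are equivalent:
\begin{itemize}
\item[(1)] every GT-system $I_G\subset K[x_0,\ldots,x_n]$ with $|G|=d$ is minimal;
\item[(2)] every GT-system $I_G\subset K[x_0,\ldots,x_n]$ with $G$ cyclic of order $d$ is minimal;
\item[(3)] $d$ is a power of a prime.
\end{itemize}
\end{thm}

\begin{proof}
By Theorem \ref{main}, (3) implies (1), which clearly implies (2). Suppose that $d=d_1d_2$ with $d_1,d_2>1$ coprime. Choose $0\le u<d$ with $d_1\mid u$ and $d_2\mid u+1$. Then $2\le u\le d-2$, and $k=u(u+1)/d$ is an integer with $1\le k<u$. If $k$ is odd, then $d$ is even. So we can define integers
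$$(r,r')=\begin{cases}\big(u-\frac k2,\ d-1-u+k\big)&\text{if $k$ is even,}\\[1mm]
\big(\frac{d-1+k}2,\ u-k\big)&\text{if $k$ is odd.}\end{cases}$$
Since $d-1+k-2u=(d-u)(d-u-1)/d>0$, we have $0<r<u<r'<d$ in the first case, and $0<r'<u<r<d$ in the second. In both cases $(r_1,r_2,r_3)=(r,r,r')$ satisfies
\begin{equation}\label{r}
r_1+r_2+r_3=d+u-1,\qquad\sum_{i:\ r_i<u}(u-r_i)=k .
\end{equation}
Let $\zeta$ be a primitive $d$-th root of $1$, and let $G$ be generated by the matrix $\diag(1,\zeta,\zeta^{-r},\zeta^{-r'},1,\ldots,1)$, acting on the variables. It has order $d$ and contains no non-trivial scalar, and its generator is not a homology. So $I_G$ is a GT-system by Theorem \ref{togliatti}. The monomial $x_0^{d-u-2}x_1^{u-1}x_2^2x_3$ is invariant of degree $d$. By Proposition \ref{norms} and Remark \ref{diagonal}, it suffices to show that it does not occur in $\Nm(x_0-x_1-x_2-x_3)$.

Substitute $x_0=1$, $x_1=z$, $x_2=y_1+y_2$ and $x_3=y_3$. Twice the coefficient in question is the coefficient of $z^{u-1}y_1y_2y_3$ in
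$$(1-z^d)\,\exp\sum_{\omega^d=1}\log\Big(1-\frac{\omega^{-r_1}y_1+\omega^{-r_2}y_2+\omega^{-r_3}y_3}{1-\omega z}\Big).$$
We may work modulo $z^d$. For $\emptyset\ne B\subset\{1,2,3\}$, let $c$ be the remainder of $\sum_{i\in B}r_i$ modulo $d$. The coefficient of $\prod_{i\in B}y_i$ in the sum of logarithms is
$$-(|B|-1)!\sum_{\omega^d=1}\frac{\omega^{-c}}{(1-\omega z)^{|B|}}\equiv-d\,\frac{(c+|B|-1)!}{c!}\,z^c\pmod{z^d}.$$
The coefficient of $y_1y_2y_3$ in the exponential is the sum, over the set partitions of $\{1,2,3\}$, of the products of these expressions. We extract the coefficient of $z^{u-1}$ using \eqref{r}. The partition with one block contributes $-du(u+1)$. The partition into $\{i\}$ and its complement contributes $d^2(u-r_i)$ if $r_i<u$, and $0$ otherwise. The partition into three blocks contributes $0$. The total is $-du(u+1)+d^2k=0$, so $I_G$ is not minimal.
\end{proof}

\begin{rem}
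For $n=2$ the situation is different, since by \cite{DMMMN} the GT-systems with cyclic group are minimal in every degree. Together with Theorem \ref{iff}, this shows that the cyclic GT-systems of degree $d$ in $n+1$ variables are all minimal if and only if $n=2$ or $d$ is a prime power. We do not know whether, for $n=2$, minimality also holds for every non-abelian group whose order is not a prime power.
\end{rem}

\end{document}
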